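\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\SpO}{\mathbf{SpO}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\spo}{\mathfrak{spo}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
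\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\sgn}{sgn}

\title{Homology of analogues of Heisenberg Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be an orthosymplectic superspace and let $E$ be a superspace, both of arbitrary finite dimension. We determine the composition factors of the homology of the $2$-step nilpotent Lie superalgebra $(E\otimes V)\oplus\Sym^2(E)$ under $\GL(E)\times\SpO(V)$. The total homology is multiplicity-free, and its factors are listed by a modification rule involving cap diagrams. This extends results of Sam and of Sam--VandeBogert, which cover the cases where the representations of $\SpO(V)$ are completely reducible. The proof combines a long exact sequence with translation functors. We also treat the general linear analogue.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\bC$, and all tensor operations follow the sign rule for superspaces. Let $V$ be a superspace of dimension $(2n|m)$ with a nondegenerate even form $\omega$ which is symplectic on the even part and symmetric on the odd part. For a finite-dimensional superspace $E$, consider the Lie superalgebra
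\[
\fH=\fH_V(E)=(E\otimes V)\oplus\Sym^2(E),\qquad [e\otimes v,e'\otimes v']=(-1)^{|v||e'|}\omega(v,v')\,ee',
\]
in which $\Sym^2(E)$ is central. It carries an action of $\GL(E)\times G$, where $G=\SpO(V)$ is the supergroup preserving $\omega$. The underlying group of $G$ is $\Sp(2n)\times\bO(m)$.

For $m=0$, Getzler \cite{Get} asked for the homology of $\fH$, and Sam determined it \cite[Theorem 1.3]{Sam}. The same paper treats $n=0$. The case $m=1$ amounts to the calculation of the homology of Littlewood complexes for $\SpO(2n|1)$ by Sam and VandeBogert \cite{SV}. These are the cases in which the representations of $G$ are completely reducible. Theorem~\ref{thm:main} below holds for all $m$ and $n$. To state it we need a new modification rule.

For a partition $\lambda$, write $|\lambda|$ for its size, $\lambda^\dagger$ for its transpose, and $\bS_\lambda$ for its Schur functor. Put
\[
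X(\lambda)=\{\tfrac m2-n+i-1-\lambda_i \mid i\ge1\}\subset \tfrac m2+\bZ .
\]
Adding a box to $\lambda$ lowers one element of $X(\lambda)$ by $1$. The sets $X(\lambda)$ are exactly those obtained from $X(\varnothing)$ by exchanging finitely many elements for equally many other elements of $\frac m2+\bZ$.

A partition $\gamma$ is a {\bf hook partition} if $\gamma_{n+1}\le m/2$, or equivalently, if $X(\gamma)$ has at most $n$ negative elements. A hook partition indexes a simple $G$-module $L(\gamma)$, the leading composition factor of $\bS_\gamma(V)$. Up to parity, every simple module is some $L(\gamma)$ or $L(\gamma)\otimes\sgn$, where $\sgn$ is the character given by the determinant of $\bO(m)$. See \S\ref{ss:reps}.

\begin{definition}[Modification rule -- cap version]\label{def:rule}
Let $\gamma$ be a hook partition, and let $n-t$ be the number of negative elements of $X(\gamma)$. An element of $X(\gamma)$ is {\bf free} if no other element has the same absolute value. List the free elements by increasing absolute value.

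Read each negative free element as a left parenthesis and each nonnegative one as a right parenthesis. Every left parenthesis gets matched, and the matched pairs are the {\bf caps of the first kind}. Let $u_1<u_2<\cdots$ be the unmatched free elements. The pairs $\{u_1,u_2\},\dots,\{u_{2t-1},u_{2t}\}$ are the {\bf caps of the second kind}. The remaining free elements $y_0<y_1<y_2<\cdots$ are the {\bf rays}.

Given a set $A$ of caps and a finite set $S\subset\bZ_{\ge0}$, negate both elements of each cap in $A$, and negate $y_s$ for each $s\in S$. This turns $X(\gamma)$ into $X(\lambda)$ for a partition $\lambda$, which we denote $\gamma^{A,S}$. We write $\|S\|=\sum_{s\in S}s$.
\end{definition}

\begin{example}
Let $n=3$, $m=6$ and $\gamma=(4,3,2,2,2)$. Then
\[
X(\gamma)=\{-4,-2,0,1,2,5,6,7,\dots\}
\]
and $t=1$. The free elements are $0,1,-4,5,6,7,\dots$. The cap $\{-4,5\}$ is of the first kind, the cap $\{0,1\}$ is of the second kind, and the rays are $6,7,8,\dots$. Negating the cap $\{-4,5\}$ and the ray $y_2=8$ gives $\{-8,-5,-2,0,1,2,4,6,7,9,10,\dots\}$, which is $X(\lambda)$ for $\lambda=(8,6,4,3,3,3,2,1,1)$.
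\end{example}

\begin{theorem}\label{thm:main}
For all $m,n\ge 0$, we have the following equality in the Grothendieck group of $\GL(E)\times G$-modules:
\[
[\rH_i(\fH_V(E);\bC)]=\sum_{\substack{\lambda=\gamma^{A,S}\\ |\lambda|-\|S\|=i}}\big[\bS_{\lambda^\dagger}(E)\otimes L(\gamma)\otimes\sgn^{\#S}\big].
\]
The sum is over the triples $(\gamma,A,S)$ of Definition~\ref{def:rule}, where we require $0\notin S$ if $y_0=0$. The nonzero terms are simple and pairwise nonisomorphic, so the total homology of $\fH_V(E)$ has no repeated composition factor.
\end{theorem}

The proof is in \S\ref{sec:proof}. Kostant's theorem does not apply in this generality. We instead fix a simple $G$-module and locate it in the homology by mapping its projective cover in. A long exact sequence describes how the answer changes when the projective is tensored with $V$, and this turns out to determine everything. In \S\ref{sec:complements} we give the orthogonal and general linear versions and recover the theorem of \cite{Sam}, which is not used in the proof.

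When $m\le1$ or $n=0$, each Schur functor of $E$ occurs in at most one homological degree, and its multiplicity space is simple. Both properties fail in the first new case.

\begin{example}
Let $n=1$ and $m=2$. The empty partition has the cap $\{0,1\}$ and the rays $2,3,\dots$. For $p\ge1$, the partition $\gamma_p=(p,1^p)$ is obtained by negating $p$ in $X(\varnothing)=\bZ_{\ge0}$, and its only cap is $\{-p,p+1\}$. For $p\ge2$, it is a modification of exactly three hook partitions: itself, $\gamma_{p-1}$ (negate the cap), and $\varnothing$ (take $S=\{p-2\}$). So $\bS_{\gamma_p^\dagger}(E)$ occurs in $\rH_{2p}$ with $L(\gamma_p)$ and $L(\gamma_{p-1})$, and in $\rH_{p+2}$ with $\sgn$.

For $p=3$, the corresponding summand of the Chevalley--Eilenberg complex has multiplicity spaces of dimensions $72,64,16,1$. Since $\dim L(\gamma_p)=4p+2$, Euler characteristics give the check $72-64+16-1=14+10-1$.
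\end{example}

\begin{remark}
(1) Theorem~\ref{thm:main} gives the composition factors, and hence the character, of each homology group. We do not determine the extensions between the factors.

(2) For $n\ge1$ and $m\ge2$, the only earlier complete calculations that we know of have $E$ one-dimensional; see \cite{BL} for the cohomology of Heisenberg Lie superalgebras and \cite{Cou} for the structure of harmonic polynomials on $V$. Other super analogues of Kostant's theorem concern oscillator modules \cite{CKW,KS} or parabolic subalgebras with a purely even Levi factor \cite{KP}.

(3) The caps in Definition~\ref{def:rule} are a variant of the diagrams used for Brauer algebras in \cite{CD} and for supergroups in \cite{BS,GS,ES}. The idea of building projective modules from typical ones by translation is taken from \cite{Bru,GS}. Translation functors for $G$ are described in full in \cite{HNS}; we rederive the few cases that we need. The argument in \S\ref{ss:nocaps} is modeled on Demazure's proof of Bott's theorem \cite{Dem}.
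\end{remark}

\section{Proof of Theorem~\ref{thm:main} via translation functors}\label{sec:proof}

After recalling the simple $G$-modules in \S\ref{ss:reps}, we restate the theorem in terms of projective modules in \S\ref{ss:restate}. The two main tools are developed in \S\ref{ss:les} and \S\ref{ss:cores}, and combined in \S\ref{ss:moves}. The rest of the section is an induction on the number of caps.

\subsection{Representations of $G$}\label{ss:reps}

Let $\Rep(G)$ be the category of finite-dimensional $G$-modules on which $(1,-1)\in\Sp(2n)\times\bO(m)$ acts as the parity operator, with even morphisms. It contains $V\cong V^*$ and $\sgn$ (taken with the parity of $m$). It has enough projectives, and the tensor product of a projective with any module is projective; see \cite{Ser}.

Put $r=\lfloor m/2\rfloor$, and choose a pair of dual isotropic subspaces $W,W^*\subset V$ of dimension $(n|r)$. Give $W$ degree $1$, give $W^*$ degree $-1$, and give $(W\oplus W^*)^\perp$ degree $0$. This grading comes from a cocharacter of $G$, so every $G$-module is graded by $\GL(W)$-submodules. The module $\bS_\lambda(V)$ lives in degrees at most $|\lambda|$, and its piece of degree $|\lambda|$ is $\bS_\lambda(W)$. By \cite{BR}, the $\GL(W)$-module $\bS_\lambda(W)$ is nonzero exactly for hook partitions, and the nonzero ones are simple and pairwise nonisomorphic.

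For a hook partition $\gamma$, we define $L(\gamma)$ to be the unique composition factor of $\bS_\gamma(V)$ that is nonzero in degree $|\gamma|$. With respect to a flag in $W$ in which the even vectors come first, it has a highest weight vector of weight
\[
\big(\gamma_1,\dots,\gamma_n \bigm| \max(\gamma^\dagger_1-n,0),\dots,\max(\gamma^\dagger_r-n,0)\big).
\]
The highest weights of the simple modules of the identity component $G^\circ$ are these weights and, for even $m>0$, the weights obtained from them by negating the last coordinate \cite[\S2.1]{CW}. For odd $m$ we have $G=G^\circ\times\{\pm1\}$. For even $m>0$, a reflection in $\bO(m)$ negates the last coordinate, which is nonzero if and only if $\gamma_{n+1}=m/2$. Clifford theory gives the following standard classification (see also \cite[\S2]{ES}).

\begin{proposition}\label{prop:simples}
The simple objects of $\Rep(G)$ are the modules $L(\gamma)\otimes\sgn^e$, where $\gamma$ is a hook partition and $e\in\{0,1\}$. The only isomorphisms among them are $L(\gamma)\cong L(\gamma)\otimes\sgn$ when $\gamma_{n+1}=m/2$.
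\end{proposition}

The condition $\gamma_{n+1}=m/2$ says that $t=0$ and $0\in X(\gamma)$, so it is equivalent to $y_0=0$. We write $P(\gamma)$ for the projective cover of $L(\gamma)$.

\subsection{A reformulation}\label{ss:restate}

The Chevalley--Eilenberg complex of $\fH_V(E)$ is a sum of polynomial functors of $E$, so it decomposes as
\[
{\textstyle\bigwedge^\bullet}\,\fH_V(E)=\bigoplus_\lambda \bS_{\lambda^\dagger}(E)\otimes C_\lambda ,
\]
where the $C_\lambda$ are complexes in $\Rep(G)$ that do not depend on $E$. To study them, we may assume that $E$ is purely even and of large dimension. Let $C^j_\lambda$ be the multiplicity space of $\bS_{\lambda^\dagger}(E)$ in
\[
{\textstyle\bigwedge^{|\lambda|-2j}}(E\otimes V)\otimes{\textstyle\bigwedge^j}(\Sym^2E).
\]
The differential raises $j$ by $1$, and we denote the cohomology by $H^j_\lambda$. Then
\[
\rH_i(\fH;\bC)=\bigoplus_{|\lambda|-j=i}\bS_{\lambda^\dagger}(E)\otimes H^j_\lambda .
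\]
Note that $C^0_\lambda=\bS_\lambda(V)$, and that $C^j_\lambda$ is a sum of Schur functors of $V$ of degree $|\lambda|-2j$.

For a projective module $P$ and a hook partition $\gamma$, define functions on partitions, with values in $\bZ[q,\eps]/(\eps^2-1)$, by
\[
h_P(\lambda)=\sum_{j\ge0}\sum_{e=0}^1\dim\Hom(P\otimes\sgn^e,H^j_\lambda)\,q^j\eps^e,
\qquad
f_\gamma(\lambda)=\sum_{\gamma^{A,S}=\lambda}q^{\|S\|}\eps^{\#S}.
\]
In the second sum we allow $0\in S$ even if $y_0=0$. So a nonzero value of $f_\gamma$ has the form $(1+\eps)q^j$ if $y_0=0$, and is a monomial otherwise. The {\bf support} of $P$ is the set where $h_P\neq0$. A bar denotes evaluation at $q=-1$.

The coefficient of $q^j\eps^e$ in $h_{P(\gamma)}(\lambda)$ is the multiplicity of $L(\gamma)\otimes\sgn^e$ in $H^j_\lambda$. So the formula in Theorem~\ref{thm:main} is equivalent to
\begin{equation}\label{eq:goal}
h_{P(\gamma)}=f_\gamma
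\end{equation}
for all hook partitions $\gamma$. The last assertion of the theorem follows, since $\gamma$ and $\gamma^{A,S}$ determine $A$ and $S$ under the restriction imposed there.

\begin{lemma}\label{lem:triangular}
\begin{enumerate}
\item[(a)] Both $h_{P(\gamma)}$ and $f_\gamma$ vanish at every $\lambda\ne\gamma$ with $|\lambda|\le|\gamma|$. At $\gamma$, both equal $1+\eps$ if $y_0=0$, and $1$ otherwise.
\item[(b)] A projective module $P$ is determined up to isomorphism by $\bar h_P$.
\item[(c)] If $P$ is an indecomposable projective with $h_P=f_\gamma$, then $P\cong P(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two elements of a cap have positive sum, so negating a cap or a nonzero ray increases the size of the partition. This proves (a) for $f_\gamma$. If $|\lambda|\le|\gamma|$, then $C^j_\lambda$ vanishes in degree $|\gamma|$ unless $j=0$ and $|\lambda|=|\gamma|$, in which case this piece is $\bS_\lambda(W)$. So $L(\gamma)\otimes\sgn^e$ occurs in $C^j_\lambda$ only if $j=0$, $\lambda=\gamma$ and $L(\gamma)\otimes\sgn^e\cong L(\gamma)$. It then occurs once, and it survives in cohomology. This proves (a).

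Suppose there is a linear relation among the functions $\bar h_P$ of distinct indecomposable projectives $P(\gamma)\otimes\sgn^e$. Evaluating it at a smallest $\gamma$ that appears contradicts (a) and Proposition~\ref{prop:simples}. This gives (b). For (c), write $P=P(\beta)\otimes\sgn^e$. The smallest partition in the support is $\beta$, so $\beta=\gamma$, and the value there shows that $e=0$ or $y_0=0$.
\end{proof}

\subsection{A long exact sequence}\label{ss:les}

Two partitions are {\bf neighbors} if they differ by one box. Below, $\lambda+\square$ and $\lambda-\square$ range over the larger and the smaller neighbors of $\lambda$.

\begin{proposition}\label{prop:les}
For each $\lambda$ there is a long exact sequence in $\Rep(G)$
\[
\cdots\to\bigoplus H^j_{\lambda+\square}\to H^j_\lambda\otimes V\to\bigoplus H^j_{\lambda-\square}\to\bigoplus H^{j+1}_{\lambda+\square}\to\cdots .
\]
\end{proposition}

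\begin{proof}
Let $w$ be an extra even vector, and let $D$ be the part of $\bigwedge^\bullet\fH_V(E\oplus\bC w)$ of degree $1$ in $w$. By the branching rule, the multiplicity complex of $\bS_{\lambda^\dagger}(E)$ in $D$ is $\bigoplus C_{\lambda+\square}$. On the other hand,
\[
D={\textstyle\bigwedge^\bullet}\fH_V(E)\otimes\big((w\otimes V)\oplus wE\big).
\]
The subspace $wE$ is central and contains $[\fH_V(E),w\otimes V]$. Hence $\bigwedge^\bullet\fH_V(E)\otimes E$, with $j$ shifted by $1$, is a subcomplex of $D$, and the quotient complex is $\bigwedge^\bullet\fH_V(E)\otimes V$. By Pieri's rule, the multiplicity complexes of $\bS_{\lambda^\dagger}(E)$ form an exact sequence
\[
0\to\bigoplus C^{\bullet-1}_{\lambda-\square}\to\bigoplus C^\bullet_{\lambda+\square}\to C^\bullet_\lambda\otimes V\to0 .
\]
Now take cohomology.
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $P$ be projective and let $\lambda$ be a partition.
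\begin{enumerate}
\item[(a)] We have $\bar h_{P\otimes V}(\lambda)=\sum_\mu\bar h_P(\mu)$, where $\mu$ ranges over the neighbors of $\lambda$.
\item[(b)] If at most one neighbor of $\lambda$ lies in the support of $P$, then (a) holds without the bars.
\item[(c)] If $h_{P\otimes V}(\lambda)=0$, then $\sum h_P(\lambda+\square)=q\sum h_P(\lambda-\square)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the exact functors $\Hom(P\otimes\sgn^e,-)$ to Proposition~\ref{prop:les}, and use $V\cong V^*$.
\end{proof}

\subsection{Central characters}\label{ss:cores}

A {\bf position} is a nonnegative element $p$ of $\frac m2+\bZ$. It is {\bf empty}, {\bf free} or {\bf double} for $\lambda$ if $X(\lambda)$ has $0$, $1$ or $2$ elements of absolute value $p$. This labeling of the positions is the {\bf core} of $\lambda$. A partition with a given core is the same as a choice of {\bf signs} at the nonzero free positions, with finitely many minus signs. By \cite[I.(1.7)]{Mac},
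\begin{equation}\label{eq:holes}
(\tfrac m2+\bZ)\setminus X(\lambda)=\{\tfrac m2-n-i+\lambda_i^\dagger\mid i\ge1\}.
\end{equation}

\begin{lemma}\label{lem:core}
If a simple $G$-module $L$ is a composition factor of both $H^\bullet_\lambda$ and $H^\bullet_\mu$, then $\lambda$ and $\mu$ have the same core.
\end{lemma}

\begin{proof}
We use the argument of Casselman and Osborne \cite{CO}. Take $k=\dim E\ge\lambda_1,\mu_1$. As in \cite[\S2.2]{Sam}, the Lie superalgebra $\fg=\spo(V\oplus E\oplus E^*)$ has a $\bZ$-grading with $\fg_{>0}=\fH$ and with degree $0$ part $\fl=\fgl(E)\times\spo(V)$. A central element $z\in\rU(\fg)$ is congruent modulo $\fH\,\rU(\fg)$ to a central element $z'\in\rU(\fl)$. For any $\fg$-module $M$, both $z$ and $z'$ act on $\rH_i(\fH;M)$, compatibly with long exact sequences. The two actions agree for $i=0$. Since free $\rU(\fg)$-modules are free over $\rU(\fH)$, they agree for all $i$ by dimension shifting. In particular, $z'$ acts on all of $\rH_\bullet(\fH;\bC)$ by one scalar.

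Choose a Borel subalgebra of $\fg$ that is the sum of $\fg_{<0}$ and a Borel subalgebra of $\fl$. On an $\fl$-module of highest weight $\xi$, the element $z'$ acts by the same scalar as $z$ does on the Verma module of highest weight $\xi$. Write $\xi+\rho=(b_1,\dots,b_{k+n}\mid a_1,\dots,a_r)$. By the description of the image of the Harish-Chandra homomorphism \cite[\S2.2]{CW}, for each $N\ge1$ there is a $z$ for which this scalar is $\sum b_i^{2N}-\sum a_i^{2N}$.

For a highest weight vector of $\bS_{\lambda^\dagger}(E)\otimes L$, the first $k$ coordinates of $\xi+\rho$ are $n-\frac m2+i-\lambda^\dagger_i$ for $i=k,\dots,1$, and the others do not depend on $\lambda$. So the first $k$ coordinates for $\lambda$ and for $\mu$ have the same even power sums, and hence the same multiset of absolute values. The lemma follows from \eqref{eq:holes}.
\end{proof}

Thus every partition in the support of $P(\gamma)\otimes\sgn^e$ has the core of $\gamma$. We say that a projective module has core $\chi$ if everything in its support does. Counting the negative elements of $X(\gamma)$ shows that
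\begin{equation}\label{eq:count}
\#\{\text{caps of }\gamma\}+\#\{\text{double positions of }\gamma\}=n .
\end{equation}
In particular, a projective whose core has more than $n$ double positions is zero.

\subsection{Translation}\label{ss:moves}

Let $P$ be a projective with core $\chi$. Its {\bf translate} to a core $\chi'$ is the sum of those indecomposable summands of $P\otimes V$ that have core $\chi'$. This operation is additive in $P$. The function $h$ of the translate is the restriction of $h_{P\otimes V}$ to partitions with core $\chi'$, so it can be studied with Lemma~\ref{lem:tensor}.

Passing to a neighbor replaces one element $x\in X(\lambda)$ by $x\pm1$. Unless this changes the sign of $\pm\frac12$, it transfers an element between two adjacent positions, and these positions are determined by the two cores. This makes it easy to list the relevant neighbors in the following three situations.

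\smallskip\noindent{\bf Slides.}
Let $p>0$, and suppose that exactly one of $p$ and $p+1$ is free in $\chi$. Let $\chi'$ be obtained by interchanging their labels. A partition with core $\chi'$ has exactly one neighbor with core $\chi$, and the two have the same sequence of signs. By Lemma~\ref{lem:tensor}(b), translation to $\chi'$ does not change $h_P$ as a function of the sequence of signs. By Lemma~\ref{lem:triangular}(b), the opposite slide is an inverse operation, so slides preserve indecomposability.

Slides also preserve the number of negative elements, so they preserve hook partitions, caps and rays. By Lemma~\ref{lem:triangular}(c), \emph{the validity of \eqref{eq:goal} is unchanged if we apply a slide to $\gamma$.}

\smallskip\noindent{\bf Flips.}
Suppose that $\frac12$ is a free position, and take $\chi'=\chi$. Each partition with core $\chi$ has exactly one neighbor with core $\chi$, obtained by changing the sign at $\frac12$. So translation composes $h_P$ with this sign change. It is an involution on isomorphism classes, and hence preserves indecomposability.

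\smallskip\noindent{\bf Merges.}
Let $0<p<p'$ be consecutive free positions. Slide $p'$ down to $p+1$, and then translate to the core in which $p$ is double and $p+1$ is empty. Call the result $M_pP$. In the last step, a partition $\lambda$ with the new core has two relevant neighbors. One replaces $\{-p,p\}$ by $\{-p,p+1\}$, which removes a box. The other replaces it by $\{p,-p-1\}$, which adds a box. Undoing the slides gives two partitions $\lambda^{-+}$ and $\lambda^{+-}$ with core $\chi$, which have the indicated signs at $p,p'$ and agree elsewhere. Every such pair arises in this way. Lemma~\ref{lem:tensor} gives
\begin{gather}
\bar h_{M_pP}(\lambda)=\bar h_P(\lambda^{-+})+\bar h_P(\lambda^{+-}),\label{eq:merge1}\\
M_pP=0\quad\Longrightarrow\quad h_P(\lambda^{+-})=q\,h_P(\lambda^{-+}).\label{eq:merge2}
\end{gather}

\subsection{Partitions without caps}\label{ss:nocaps}

\begin{proposition}\label{prop:nocaps}
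If $\gamma$ has no caps, then \eqref{eq:goal} holds.
\end{proposition}

\begin{proof}
Put $P=P(\gamma)$. The core $\chi$ of $\gamma$ has $n$ double positions, so $\gamma$ is the only hook partition with this core, and all of its signs are $+$. Every projective with core $\chi$ is therefore a sum of copies of $P$ and $P\otimes\sgn$.

Every merge of $P$ vanishes by \eqref{eq:count}. By \eqref{eq:merge2}, replacing consecutive signs $-+$ by $+-$ multiplies $h_P$ by $q$. The same is true of $f_\gamma$, and the two functions agree at $\gamma$. Every sequence of signs is reached from that of $\gamma$ by such replacements and by changing the first sign from $+$ to $-$. So let $\lambda^+$ and $\lambda^-$ have core $\chi$ and differ only in the first sign. It remains to show that
\[
h_P(\lambda^-)=\begin{cases} q\,h_P(\lambda^+)&\text{if } y_0=0,\\ \eps\,h_P(\lambda^+)&\text{if } y_0>0,\end{cases}
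\]
since $f_\gamma$ obeys this rule. After sliding, we may assume that the smallest nonzero ray is $\frac12$ or $1$.

Suppose that $y_0=0$ and $y_1=1$. The translate of $P$ to the core in which $0$ is empty and $1$ is double vanishes by \eqref{eq:count}. A partition with this core has two neighbors with core $\chi$. Replacing $\{-1,1\}$ by $\{0,1\}$ removes a box, and replacing it by $\{-1,0\}$ adds one. So the claim follows from Lemma~\ref{lem:tensor}(c).

Suppose that $y_0=\frac12$. The flip of $P$ is indecomposable, so it is $P$ or $P\otimes\sgn$. It is a summand of $P\otimes V$, so the central element $-1\in G$ acts on it and on $P$ by opposite scalars. Hence it is $P\otimes\sgn$, which gives the claim.

Suppose that $y_0=1$. Let $\beta$ be obtained from $\gamma$ by replacing the element $1$ by $0$. We already know \eqref{eq:goal} for $\beta$. A partition with core $\chi$ has exactly one neighbor with the core of $\beta$, so the translate of $P(\beta)$ to $\chi$ has $h=(1+\eps)f_\gamma$. Its value at $\gamma$ shows that this translate is $P\oplus(P\otimes\sgn)$. So $(1+\eps)h_P=(1+\eps)f_\gamma$, and therefore $h_P(\lambda^\pm)=q^j\eps^{e_\pm}$ with the same $j$ for both signs. The translate of $P$ to the core of $\beta$ is a sum of copies of $P(\beta)\cong P(\beta)\otimes\sgn$. By Lemma~\ref{lem:tensor}(a), it follows that $\eps^{e_+}+\eps^{e_-}$ is fixed by multiplication by $\eps$. Hence $e_+\ne e_-$.
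\end{proof}

\subsection{Two lemmas}

The first lemma removes the indecomposability hypothesis from Lemma~\ref{lem:triangular}(c).

\begin{lemma}\label{lem:indec}
Let $\gamma$ have $d\ge1$ caps, and assume \eqref{eq:goal} for all hook partitions with fewer than $d$ caps. If $P$ is projective and $h_P=f_\gamma$, then $P\cong P(\gamma)$.
\end{lemma}

\begin{proof}
We first show that every nonzero projective $Q$ has infinite support. There is a hook partition $\alpha$ with no caps: make $n$ nonzero positions double and $r$ others empty, and let the rest be free with sign $+$. By Proposition~\ref{prop:nocaps}, $P(\alpha)$ has infinite support. It is a quotient, and hence a summand, of $Q\otimes Q^*\otimes P(\alpha)$. Tensoring with $Q$ splits every short exact sequence, and every simple module is a subquotient of some $V^{\otimes N}\otimes\sgn^e$. So $P(\alpha)$ is a summand of some $Q\otimes V^{\otimes N}\otimes\sgn^e$. If $Q$ had finite support, then so would this module, by Lemma~\ref{lem:tensor}(b).

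Let $p_0$ be the largest element of $X(\gamma)$ that lies in a cap, and let $\{x,p_0\}$ be that cap. The free positions $p_1<p_2<\cdots$ beyond $p_0$ are consecutive rays. For $i\ge1$, the two terms in \eqref{eq:merge1} for $M_{p_i}P$ cancel, so $M_{p_i}P=0$ by Lemma~\ref{lem:triangular}(b).

Next consider $M_{p_0}P$. Let $\beta$ be the partition with its core whose signs are those of $\gamma$, except that $x$ is replaced by $|x|$. It is a hook partition, with the same $t$ as $\gamma$ if $x<0$, and with $t-1$ in place of $t$ if $x\ge0$. Its caps are the other $d-1$ caps of $\gamma$. Its rays are those of $\gamma$, with $|x|$ taking the place and the index of $p_1$.

The pairs $(A,S)$ that contribute to \eqref{eq:merge1} are those that negate exactly one of the cap $\{x,p_0\}$ and the ray $p_1$. They correspond bijectively to the pairs $(A',S')$ for $\beta$, as follows. If $x<0$, the sign at $|x|$ equals the sign at $p_1$, and $S'=S$. If $x\ge0$, then $p_1=y_0$, and $x$ is negated exactly when $p_1$ is not; so $S'$ is obtained from $S$ by adding or removing $0$. Thus $\bar h_{M_{p_0}P}$ is $\bar f_\beta$ or $\eps\bar f_\beta$. By our assumption and Lemma~\ref{lem:triangular}(b), $M_{p_0}P$ is indecomposable.

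Suppose that $P$ is decomposable. Then it has a nonzero summand $Q$ with $M_{p_i}Q=0$ for all $i\ge0$. By \eqref{eq:merge2}, the support of $Q$ is stable under finite permutations of the signs at $p_0,p_1,p_2,\dots$.

For the merge at $p_0$, the polynomials $f_\gamma(\lambda^{+-})$ and $qf_\gamma(\lambda^{-+})$ have no monomial in common. Indeed, if $x\ne0$, then on the support of $f_\gamma$ the sign at $|x|$ determines the sign at $p_0$, so one of them is zero. If $x=0$, then $p_1=y_0$ and $f_\gamma(\lambda^{+-})=\eps f_\gamma(\lambda^{-+})$, so their degrees in $q$ differ. Since $h_Q\le f_\gamma$ coefficientwise, \eqref{eq:merge2} shows that no partition in the support of $Q$ has different signs at $p_0$ and $p_1$.

It follows that every partition in the support of $Q$ has the same sign at all the $p_i$, and this sign must be $+$. So $Q$ has finite support, a contradiction. Hence $P$ is indecomposable, and Lemma~\ref{lem:triangular}(c) applies.
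\end{proof}

The second lemma will be used to split one translate into two summands.

\begin{lemma}\label{lem:split}
Let $m$ be even. Let $\gamma$ be a hook partition with $t\ge1$ such that $1\in X(\gamma)$ and $0,-1\notin X(\gamma)$. Let $\gamma'$ be obtained by replacing the element $1$ by $-1$. Then $L(\gamma)$ is not a composition factor of $\bS_{\gamma'}(V)$.
\end{lemma}

\begin{proof}
Put $s=n-t$ and $c=\gamma_{s+1}$. Since $1$ is the $(s+1)$st element of $X(\gamma)$, we have $c=r-t-1$, and $\gamma'$ is obtained from $\gamma$ by adding two boxes to row $s+1$.

Split off a hyperbolic plane $\bC v\oplus\bC v^*$ from $V$, with $v\in W$ and $v^*\in W^*$ even, and let $V''$ be its complement. Let a one-dimensional torus act on $v$ and $v^*$ with weights $1$ and $-1$. In
\[
\bS_\lambda(V)=\bigoplus_{\nu\subseteq\lambda}\bS_\nu(\bC v\oplus\bC v^*)\otimes\bS_{\lambda/\nu}(V''),
\]
only $\nu=(\lambda_1)$ contributes to the weight $\lambda_1$. So this weight space is $\bS_{(\lambda_2,\lambda_3,\dots)}(V'')$. If $v$ and $v^*$ are odd, the weight $\lambda_1^\dagger$ removes the first column in the same way, up to parity. The same statements hold for $W$ and $W\cap V''$ in place of $V$ and $V''$.

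Do this for $s$ even planes and then for $c$ odd planes, using the weight
\[
(\gamma_1,\dots,\gamma_s\mid\gamma_1^\dagger-s,\dots,\gamma_c^\dagger-s).
\]
The remaining space $V'$ has dimension $(2t|2t+2)$, and taking this weight space is an exact functor $R$ from $\Rep(G)$ to $\spo(V')$-modules. We find that $R(\bS_\gamma V)$ is one-dimensional and that $R(\bS_{\gamma'}V)=\Sym^2(V')$, up to parity. The weight also occurs in $\bS_\gamma(W)$, so $R(L(\gamma))$ is one-dimensional. But $\Sym^2(V')$ is the adjoint representation of the simple Lie superalgebra $\spo(2t|2t+2)$, so it has no one-dimensional subquotient.
\end{proof}

\subsection{The proof}

We prove \eqref{eq:goal} by induction on the number $d$ of caps of $\gamma$. The case $d=0$ is Proposition~\ref{prop:nocaps}. For $d\ge1$, by Lemma~\ref{lem:indec}, it is enough to find some projective $P$ with $h_P=f_\gamma$, and we may first apply slides to $\gamma$. We treat four cases in order. In each of them, Lemma~\ref{lem:tensor}(b) computes the translate.

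\smallskip\noindent{\it Case 1: $\gamma$ has a cap of the first kind.}
An innermost such cap occupies consecutive free positions, so after sliding it is $\{-p,p+1\}$ with $p>0$. Replace it by $\{-p,p\}$. This gives a hook partition $\beta$ with the other $d-1$ caps and the same rays. Let $P$ be the translate of $P(\beta)$ to the core of $\gamma$. A partition with this core has one neighbor with the core of $\beta$ if its signs at $p$ and $p+1$ are opposite, and none otherwise. The two choices of opposite signs correspond to negating the cap or not. Hence $h_P=f_\gamma$.

\smallskip
In the remaining cases all caps are of the second kind. So $t=d$, and $u_1,u_2$ are the two smallest free positions.

\smallskip\noindent{\it Case 2: $u_1=0$.}
Slide so that $u_2=1$. Replacing $\{0,1\}$ by $\{-1,1\}$ gives a hook partition $\beta$ with the other $d-1$ caps and the same rays. A partition with the core of $\gamma$ has exactly one neighbor with the core of $\beta$, whatever its sign at $1$ is. The two signs correspond to negating the cap $\{0,1\}$ or not. So the translate of $P(\beta)$ to the core of $\gamma$ has $h=f_\gamma$.

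\smallskip\noindent{\it Case 3: $m$ is odd.}
Slide so that $u_1=\frac12$. Replacing $\frac12$ by $-\frac12$ gives a hook partition $\gamma'$ in which $\{-\frac12,u_2\}$ is a cap of the first kind. The other caps and the rays are unchanged. By Case 1, \eqref{eq:goal} holds for $\gamma'$, so the flip of $P(\gamma')$ has $h=f_\gamma$.

\smallskip\noindent{\it Case 4: $m$ is even and $u_1>0$.}
Slide so that $u_1=1$. Replacing the element $1$ by $0$ and by $-1$ gives hook partitions $\beta$ and $\gamma'$, with caps $\{0,u_2\}$ and $\{-1,u_2\}$ respectively. The other caps and the rays are unchanged. By Cases 2 and 1, \eqref{eq:goal} holds for both.

Let $P'$ be the translate of $P(\beta)$ to the core of $\gamma$. Each partition with this core has exactly one neighbor with the core of $\beta$, and the value of $f_\beta$ there does not depend on the signs at $1$ and $u_2$. Equal signs are accounted for by $f_\gamma$, and opposite signs by $f_{\gamma'}$. So
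\[
h_{P'}=f_\gamma+f_{\gamma'}.
\]
In particular, $P'$ has a summand $P(\alpha)\otimes\sgn^e$ such that $L(\alpha)\otimes\sgn^e$ occurs in $H^0_{\gamma'}\subseteq\bS_{\gamma'}(V)$. By Lemma~\ref{lem:triangular}(a), we have $|\alpha|\le|\gamma'|=|\gamma|+2$, and $\eps^e$ appears in $h_{P'}(\alpha)$. A nontrivial modification of $\gamma'$ is larger than $\gamma'$. A nontrivial modification of $\gamma$ negates only positive elements, one of which is at least $2$, so it is also larger than $\gamma'$. Hence $e=0$ and $\alpha\in\{\gamma,\gamma'\}$. Lemma~\ref{lem:split} excludes $\alpha=\gamma$. So $P'=P(\gamma')\oplus P$ for some projective $P$, and $h_P=f_\gamma$.

This proves \eqref{eq:goal}, and with it Theorem~\ref{thm:main}. \qed

\section{Complements}\label{sec:complements}

\subsection{Orthogonal version}

Let $V'$ be a superspace of dimension $(m|2n)$ with a nondegenerate even supersymmetric form. The form makes
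\[
\mathfrak I_{V'}(E)=(E\otimes V')\oplus{\textstyle\bigwedge^2}(E)
\]
a Lie superalgebra. If $\Pi$ denotes the change of parity, then $\mathfrak I_{V'}(E)\cong\fH_{\Pi V'}(\Pi E)$, and $\bS_{\lambda^\dagger}(\Pi E)\cong\Pi^{|\lambda|}\bS_\lambda(E)$. So Theorem~\ref{thm:main} also gives the homology of $\mathfrak I_{V'}(E)$, with $\bS_\lambda(E)$ in place of $\bS_{\lambda^\dagger}(E)$ up to parity.

\subsection{General linear version}

Now let $V$ be a superspace of dimension $(a|b)$ without a form, and let $E$ and $F$ be superspaces. The pairing of $V$ with $V^*$ defines a $2$-step nilpotent Lie superalgebra
\[
\mathfrak G=(E\otimes V)\oplus(V^*\otimes F)\oplus(E\otimes F).
\]
For $b=0$, its homology is given in \cite[\S4.2]{Sam}.

We use the weight diagrams of \cite{BS}. Let $L(\nu)$ be the simple $\GL(V)$-module of highest weight $\nu=(\nu_1\ge\dots\ge\nu_a\mid\nu_{a+1}\ge\dots\ge\nu_{a+b})$, with parity fixed as in \S\ref{ss:reps}, and let $P(\nu)$ be its projective cover. Put
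\[
I=\{\nu_i-i+1\mid1\le i\le a\},\qquad J=\{i-a-\nu_{a+i}\mid1\le i\le b\}.
\]
Label the integers in $I\setminus J$ by $\times$, those in $J\setminus I$ by $\circ$, those in $I\cap J$ by $\vee$, and the rest by $\wedge$. Match $\vee$ and $\wedge$ as left and right parentheses. The matched pairs are the caps of $\nu$, and the unmatched $\wedge$'s are its rays.

For a pair of partitions $(\lambda,\mu)$, put
\[
Y=\{\lambda_i-i+1\mid i\ge1\},\qquad Z=\{i-a+b-\mu_i\mid i\ge1\}.
\]
Label the integers in $Y\cap Z$ by $\times$, those in $Y\setminus Z$ by $-$, those in $Z\setminus Y$ by $+$, and the rest by $\circ$. In both settings, the core is the placement of the symbols $\times$ and $\circ$.

Call $(\lambda,\mu)$ and $\nu$ {\bf compatible} if they have the same core and each cap of $\nu$ joins opposite signs. In that case, let $j(\lambda,\mu;\nu)$ be the number of pairs of rays $p<p'$ with sign $+$ at $p$ and sign $-$ at $p'$.

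\begin{theorem}
In the Grothendieck group of $\GL(E)\times\GL(V)\times\GL(F)$-modules,
\[
[\rH_i(\mathfrak G;\bC)]=\sum\big[\bS_{\lambda^\dagger}(E)\otimes L(\nu)\otimes\bS_{\mu^\dagger}(F)\big],
\]
where the sum is over compatible $(\lambda,\mu)$ and $\nu$ with $|\lambda|+|\mu|-j(\lambda,\mu;\nu)=i$.
\end{theorem}

\begin{proof}
Define $H^j_{\lambda,\mu}$ as in \S\ref{ss:restate}, with $j$ counting the factors from $E\otimes F$, and put $h_P(\lambda,\mu)=\sum_j q^j\dim\Hom(P,H^j_{\lambda,\mu})$. We must show that $h_{P(\nu)}(\lambda,\mu)$ is $q^{j(\lambda,\mu;\nu)}$ in the compatible case and $0$ otherwise.

Apply the proof of Proposition~\ref{prop:les} once to $E$ and once to $F$, and add the two sequences. This gives the same long exact sequence with $V\oplus V^*$ in place of $V$, where a box may be added to or removed from either partition. So Lemma~\ref{lem:tensor} holds for $V\oplus V^*$. Passing to a neighbor now moves one element of $Y$ or $Z$ by one step.

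Next apply the proof of Lemma~\ref{lem:core} to $\fgl(E^*\oplus V\oplus F)$, with $E$ and $F$ even. The center gives all differences between a power sum of the even coordinates of $\xi+\rho$ and the same power sum of the odd coordinates, where coordinates are taken with respect to the invariant form \cite[\S2.2]{CW}. For $\bS_{\lambda^\dagger}(E)\otimes L(\nu)\otimes\bS_{\mu^\dagger}(F)$, the odd coordinates are the elements of $J$. The even ones are the elements of $I$, the numbers $i-\lambda_i^\dagger$, and the numbers $\mu_i^\dagger-i+1-a+b$. As $\dim E$ and $\dim F$ grow, the last two families enumerate $\bZ\setminus Y$ and $\bZ\setminus Z$. Comparison with the trivial module $\rH_0$ shows that if $L(\nu)$ occurs in $H^\bullet_{\lambda,\mu}$, then
\[
\mathbf 1_Y+\mathbf 1_Z-1=\mathbf 1_I-\mathbf 1_J .
\]
This says that the cores agree.

We use the following result on translation from \cite[\S2]{BS}. Suppose that $\nu'$ is obtained from $\nu$ by interchanging a $\times$ or $\circ$ with an adjacent $\vee$ or $\wedge$, or by replacing an adjacent pair ${\times}{\circ}$ or ${\circ}{\times}$ by ${\vee}{\wedge}$. Then the part of $P(\nu)\otimes(V\oplus V^*)$ with the core of $\nu'$ is $P(\nu')$.

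For the first move, a pair $(\lambda,\mu)$ with the core of $\nu'$ has exactly one neighbor with the core of $\nu$, and it has the same sequence of signs. For the second, there is one such neighbor if the signs on the new cap are opposite, and none otherwise. In both cases, every pair with the core of $\nu$ arises as such a neighbor. By Lemma~\ref{lem:tensor}(b), the desired formula holds for $\nu$ if and only if it holds for $\nu'$. These moves and their inverses allow us to remove all caps, to interchange $\times$ and $\circ$, and to move these symbols along the line. So it is enough to treat $\nu=(b^a\mid0^b)$, which has $\circ$ at $1-a,\dots,b-a$, has $\times$ at $b-a+1,\dots,b$, and has no caps.

No weight has more than $a$ symbols $\times$, so merging two consecutive rays of $\nu$ into ${\times}{\circ}$ kills $P(\nu)$. As in \eqref{eq:merge2}, replacing consecutive signs $-+$ by $+-$ multiplies $h_{P(\nu)}$ by $q$. Every pair with this core is reached by such replacements from the unique pair in which all minus signs precede all plus signs, namely $((b^a),\varnothing)$. The complex for that pair is $\bS_{(b^a)}(V)=L(\nu)$ in degree $j=0$, so $h_{P(\nu)}$ takes the value $1$ there.
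\end{proof}

\subsection{Littlewood complexes}

Return to an orthosymplectic $V$. For an ordinary vector space $F$, the form gives a space of quadrics $\bigwedge^2F\subset\Sym^2(F\otimes V)$. Following \cite{SSW}, let $L^\lambda_\bullet(V)$ be the multiplicity complex of $\bS_\lambda(F)$ in their Koszul complex. This Koszul complex is the graded dual of the Chevalley--Eilenberg complex of $\fH_V(\Pi F^*)$, so
\[
\rH_j(L^\lambda_\bullet(V))\cong(H^j_\lambda)^*.
\]
Hence \eqref{eq:goal} determines the composition factors of the homology of Littlewood complexes for every orthosymplectic supergroup.

\subsection{Recovering known results}

If $n=0$ or $m\le1$, then no hook partition has a cap, and $\Rep(G)$ is semisimple. Each core contains at most one hook partition, so the total cohomology of each $C_\lambda$ is simple or zero, as in \cite{SSW,SV}.

Suppose that $m=0$. For a hook partition $\gamma$, the set $X(\gamma)$ consists of $n$ negative integers and all nonnegative integers. So $y_0=0$, and the complement of $X(\gamma)$ is $\{-y_1,-y_2,\dots\}$. By \eqref{eq:holes}, we have $\gamma_i^\dagger-n-i=-y_i$. Moreover, $\lambda=\gamma^{\varnothing,S}$ means that the sequence $(\lambda_i^\dagger-n-i)_{i\ge1}$ is obtained from this one by negating the entries indexed by $S$ and sorting. That signed permutation has length $\|S\|$ in the Weyl group of type $\mathrm{BC}_\infty$. In the notation of \cite[\S2.4]{Sam}, this says that $\tau_{2n}(\lambda)=\gamma$ and $i_{2n}(\lambda)=\|S\|$. Thus the case $m=0$ of Theorem~\ref{thm:main} is \cite[Theorem 1.3]{Sam}.

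\end{document}
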